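\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title{Satellites of P-fibered braids: an exact criterion and optimal exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bode proved that inserting sufficiently high powers $B_i^{r_i}$ of P-fibered braids, all on the same number $s$ of strands, into the components of a P-fibered braid $B$ gives a P-fibered braid. We replace this by a necessary and sufficient condition, valid for arbitrary braids on arbitrary numbers of strands. We deduce that $|r_i|>s\max\{1,s-2\}|w_i|$ suffices, where $w_i$ is a signed count of crossings of $B$, and that this bound is optimal for every $B$ and every $s\geq2$. We also examine when the other hypotheses can be removed. The proofs rest on a realisation of fibered cohomology classes of a braid exterior by loops of polynomials with multiple roots.
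\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Put $S^1=\mathbb{R}/2\pi\Z$. A geometric braid $B$ on $n$ strands is a smooth loop of sets of $n$ distinct points in $\C$. It traces out a link in $\C\times S^1$ with components $C_1,\ldots,C_m$. We write $z_{i,j}(t)$, $j=1,\ldots,n_i$, for the strands of $C_i$, numbered cyclically so that $z_{i,j}(2\pi)=z_{i,j+1}(0)$. No base point is prescribed, so braids are considered up to conjugation, keeping the labels of the components. The generator $\sigma_j$ is a counter-clockwise half-turn.

For a vector $\bs=(s_1,\ldots,s_m)$ of positive integers, called multiplicities, let
\begin{equation}
g_{\bs}(u,t)=\prod_{i=1}^m\prod_{j=1}^{n_i}(u-z_{i,j}(t))^{s_i}.
\end{equation}

\begin{definition}
Let $x\in\Q$. A braid is \textbf{$(\bs,x)$-fibered} if it has a geometric representative $B$ for which the form $\rmd\arg g_{\bs}+x\,\rmd t$ has no zeros on $(\C\times S^1)\setminus B$. With $\mathbf 1=(1,\ldots,1)$, we put
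\[
F(B)=\{x\in\Q: B\text{ is }(\mathbf 1,x)\text{-fibered}\}.
\]
The braid is \textbf{P-fibered} if $0\in F(B)$.
\end{definition}

The last notion is that of Bode \cite{bodesat}. Closures of P-fibered braids are fibered links, and closures of their squares are real algebraic \cite{bodereal}.

Given braids $B_1,\ldots,B_m$ on $s_1,\ldots,s_m$ strands, the satellite $\cB(B;B_1,\ldots,B_m)$ with \textit{companion} $B$ and \textit{patterns} $B_i$ consists of the strands
\begin{equation}
z_{i,j}(t)+\varepsilon\,\zeta\left(\frac{t+2\pi(j-1)}{n_i}\right),
\end{equation}
where $\zeta$ runs through the strands of $B_i$ and $\varepsilon>0$ is small. The main theorem of \cite{bodesat} says that if $B$ and all $B_i$ are P-fibered and $s_1=\cdots=s_m$, then there are numbers $q_i$ such that $\cB(B;B_1^{r_1},\ldots,B_m^{r_m})$ is P-fibered whenever $|r_i|\geq q_i$ for all $i$. The $q_i$ obtained there depend on the patterns and on chosen parametrisations.

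We characterise the P-fibered satellites without any of these assumptions. Let $\operatorname{wr}(C_i)$ be the exponent sum of the braid formed by $C_i$ alone, and put
\begin{equation}\label{eq:k}
k_i=s_i\operatorname{wr}(C_i)+\sum_{i'\neq i}s_{i'}\operatorname{lk}(C_i,C_{i'}),\qquad
w_i=\operatorname{wr}(C_i)+\sum_{i'\neq i}\operatorname{lk}(C_i,C_{i'}).
\end{equation}
If $B$ closes to a knot, then $w_1$ is its exponent sum.

\begin{theorem}\label{thm:main}
Let $B$ be any braid with $m$ components and let $B_i$ be any braid on $s_i$ strands, $i=1,\ldots,m$. Then $\cB(B;B_1,\ldots,B_m)$ is P-fibered if and only if $B$ is $(\bs,0)$-fibered and $k_i\in F(B_i)$ for all $i$. Moreover, $F(B_i^r)=rF(B_i)$ for every integer $r\neq0$.
\end{theorem}

Together with a sharp estimate for the sets $F(B_i)$, this gives the best values of the $q_i$ that are valid for all patterns. Write $\kappa_s=\max\{1,s-2\}$.

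\begin{theorem}\label{thm:bound}
Let $B$ be a P-fibered braid with $m$ components and let $s\geq2$.
\begin{enumerate}
\item[(a)] If $B_1,\ldots,B_m$ are P-fibered braids on $s$ strands and
\[
|r_i|>s\,\kappa_s\,|w_i|\qquad\text{for all }i,
\]
then $\cB(B;B_1^{r_1},\ldots,B_m^{r_m})$ is P-fibered.
\item[(b)] There is a P-fibered braid $A_s$ on $s$ strands, independent of $B$, such that the satellite is not P-fibered if $B_i=A_s$ and $r_i=-s\,\kappa_s\,w_i$ for some $i$.
\end{enumerate}
\end{theorem}

In particular, no powers are needed if $B$ closes to a knot and has exponent sum zero. Unless the companion is unknotted, the bound cannot be improved even if one only asks for a fibered closure.

\begin{corollary}\label{cor:link}
Let $B$ be a P-fibered braid whose closure is not the unknot, and let $B_1,\ldots,B_m$ be any braids with the same number of strands. Then $\cB(B;B_1,\ldots,B_m)$ is P-fibered if and only if its closure is a fibered link.
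\end{corollary}

For constant $\bs$, Theorem \ref{thm:main} shows that the companion has to be P-fibered. The next two results deal with the other two hypotheses of Bode's theorem. Recall that a braid is \textit{homogeneous} if it has a word in which every $\sigma_j$ occurs, each with only one sign.

\begin{theorem}\label{thm:strands}
Let $\bs=(s_1,\ldots,s_m)$ be a vector of positive integers.
\begin{enumerate}
\item[(a)] If $B$ is homogeneous and each $B_i$ is a P-fibered braid on $s_i$ strands, then $\cB(B;B_1^{r_1},\ldots,B_m^{r_m})$ is P-fibered whenever $|r_i|>\kappa_{s_i}|k_i|$ for all $i$.
\item[(b)] If $\bs$ is not constant, then there is a P-fibered braid with $m$ components, none of whose satellites with strand numbers $\bs$ is P-fibered.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:patterns}
Let $B$ be P-fibered with $w_i\neq0$ for all $i$, and consider patterns $B_i$ on $s$ strands that need not be P-fibered.
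\begin{enumerate}
\item[(a)] If $s\leq3$, then $\cB(B;B_1^{r_1},\ldots,B_m^{r_m})$ is P-fibered provided that each $r_i$ avoids an explicit set of at most $s-1$ integers.
\item[(b)] For every $s\geq4$ there is a braid $A$ on $s$ strands such that the satellite is not P-fibered if $B_1=A$ and $|r_1|$ is sufficiently large.
\end{enumerate}
\end{theorem}

All of these results use the following topological description of $(\bs,x)$-fibered braids. Let $M_B$ be the complement of a thin open tubular neighbourhood of $B$ in $\{|u|\leq R\}\times S^1$, with $R$ large. Let $\mu_{\bs},\tau\in H^1(M_B;\Z)$ be the classes of the maps $\arg g_{\bs}$ and $t$, and write $\mu=\mu_{\mathbf 1}$. A rational class is \textit{fibered} if a positive multiple of it is represented by a fibration over $S^1$.

\begin{theorem}\label{thm:real}
A braid $B$ is $(\bs,x)$-fibered if and only if $\mu_{\bs}+x\tau$ is a fibered class of $M_B$.
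\end{theorem}

Thus the conditions in Theorem \ref{thm:main} are read off from the fibered faces of the Thurston norm. We compute $F(A)$ in closed form for all braids $A$ on at most three strands. We do not have such a formula for more strands.

For $\bs=\mathbf 1$ and $x=0$, Theorem \ref{thm:real} is in essence the equivalence between generalised exchangeable and P-fibered braids, due to Rampichini \cite{rampi} and Bode \cite{bodebraided}. We give a direct proof of the general case, but the idea of recording saddle tangencies by transpositions and recovering polynomials from them is theirs. Braids that are P-fibered with multiplicities were introduced in \cite[Section 7]{abs} and \cite[Section 6]{bodeII}, where they are used in constructions that generalise the one in \cite{bodesat}. Bode and Tru\"ol \cite{bt} give a sufficient condition for a cable of the closure of a staircase braid to be such a closure again. Fibered satellite \textit{links} are described by Eisenbud and Neumann \cite{en} and, for knots, by Hirasawa, Murasugi and Silver \cite{hms}; we use their decomposition principle. The Thurston norm of a knot together with an axis was applied to twist families by Baker and Motegi \cite{bm}, and the proof of Theorem \ref{thm:patterns}(b) adapts an argument of Dunfield \cite{dunfield}.

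Section \ref{sec:back} collects facts on critical values and fibered classes, and Section \ref{sec:real} proves Theorem \ref{thm:real}. Theorems \ref{thm:main} and \ref{thm:bound} and Corollary \ref{cor:link} follow in Section \ref{sec:main}. Section \ref{sec:strands} proves Theorem \ref{thm:strands}. Section \ref{sec:twist} proves Theorem \ref{thm:patterns} and ends with examples.

\section{Background: Critical values and fibered classes}\label{sec:back}

A braid on one strand is $(\bs,x)$-fibered for all $\bs$ and $x$, and all non-zero classes of its exterior $T^2\times[0,1]$ are fibered. In this section and the next we therefore assume $n\geq2$.

\subsection{Critical values}

Let $z_1,\ldots,z_n$ be the points of $B$ at a given time, let $d_1,\ldots,d_n$ be their multiplicities, and put $N=\sum d_j$. By the \textit{critical points} of $f(u)=\prod(u-z_j)^{d_j}$ we mean the $n-1$ zeros $c_p$ of $f'/f$. The \textit{critical values} are $v_p=f(c_p)\neq0$. A time-dependent translation changes neither the braid nor the critical values, so we may work in the space $\cP$ of configurations with $\sum d_jz_j=0$, each point being labelled by its component.

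Since $g_{\bs}$ is holomorphic in $u$, the zeros of $\rmd\arg g_{\bs}+x\,\rmd t$ are the points $(c_p(t),t)$ at which
\begin{equation}\label{eq:speed}
\lambda_p(t)+x=0,\qquad\text{where }\lambda_p(t)=\frac{\partial\arg g_{\bs}}{\partial t}(c_p(t),t).
\end{equation}
At a simple critical point, $\lambda_p$ is the derivative of $\arg v_p$. The following lemma is classical; compare \cite[Chapter 5]{lz}.

\begin{lemma}\label{lem:cover}
Near a configuration with simple critical points, $v_1,\ldots,v_{n-1}$ are holomorphic coordinates on $\cP$. The configurations with $n-1$ distinct critical values form the complement of a proper analytic subset, and they form a finite covering of the space of $(n-1)$-element subsets of $\C\setminus\{0\}$.
\end{lemma}

\begin{proof}
We have $\partial\log v_p/\partial z_j=-d_j/(c_p-z_j)$. By Cauchy's determinant this matrix has rank $n-1$. Its kernel consists of the translations, which proves the first claim. Real configurations have simple critical points, so distinct critical values do occur.

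It remains to prove properness. Bounded critical values force bounded roots. Otherwise, rescaling the largest root to modulus one and passing to a limit gives a monic polynomial, different from $u^N$, with root sum zero and vanishing at all zeros of its derivative. There is no such polynomial. Finally, a limit polynomial with $n-1$ distinct non-zero critical values has at least $n$ distinct roots, so roots do not collide.
\end{proof}

\begin{lemma}\label{lem:weak}
Suppose that $B$ is represented by a continuous loop in $\cP$ with simple critical points. If $\arg v_p(t)+xt$ is weakly monotone and non-constant along every closed curve of critical points, then $B$ is $(\bs,x)$-fibered.
\end{lemma}

\begin{proof}
Mollify each of these functions and take a convex combination with the linear function that has the same total increment. This gives arbitrarily close smooth approximations with nowhere vanishing derivative. Smooth the moduli $|v_p|$ as well. By Lemma \ref{lem:cover} the new critical values belong to a smooth loop close to the old one, and for this loop \eqref{eq:speed} has no solutions.
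\end{proof}

\subsection{Fibered classes}

The map $t$ fibers $M_B$ with pages that are discs with $n$ holes. Hence $M_B$ is irreducible with incompressible boundary. We use three known facts.

\begin{enumerate}
\item[(F1)] The Thurston norm $\|\cdot\|$ on $H^1(M_B;\mathbb{R})$ is the maximum of finitely many integral linear forms. The class of a fibration with fiber $S$ has norm $-\chi(S)>0$. The fibered classes are the rational points in the open cones over certain top-dimensional faces of the unit ball \cite{thurston}.
\item[(F2)] A class of $M_B$ is fibered if and only if its pull-back to a given finite cover is fibered. Indeed, by Stallings' theorem \cite{stallings} a non-zero class is fibered exactly when its kernel in the fundamental group is finitely generated.
\item[(F3)] Cut a compact connected oriented 3-manifold with non-empty toral boundary along disjoint incompressible tori. Then a class is fibered if and only if its restriction to every piece is fibered; see \cite[Theorem 4.2]{en}. In one direction, the tori can be made transverse to a given fibration \cite{roussarie,thurston}. In the other, fibrations of the pieces can be matched, since homotopic fibrations of a torus are isotopic.
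\end{enumerate}

\begin{lemma}\label{lem:norm}
If $\rmd\arg g_{\bs}+x\,\rmd t$ has no zeros, then $\mu_{\bs}+x\tau$ is fibered and
\[
\|\mu_{\bs}+x\tau\|=\frac1{2\pi}\int_0^{2\pi}\sum_{p=1}^{n-1}|\lambda_p(t)+x|\,\rmd t,
\]
where critical points are counted with multiplicity.
\end{lemma}

\begin{proof}
By scaling $(\bs,x)$ we may assume $x\in\Z$. By a small perturbation and continuity we may assume that the critical points are simple. For thin tubes and large $R$, the submersion $\arg g_{\bs}+xt$ restricts to a covering on every boundary circle of every page, so it is a fibration of $M_B$. On a fiber $S$, the function $t$ is a covering along $\partial S$. Its critical points are saddles, located where $S$ meets the curves $(c_p(t),t)$. The integral counts these points, and their number is $-\chi(S)$ by the Poincar\'e--Hopf theorem.
\end{proof}

\begin{lemma}\label{lem:rot}
A braid of the form $z_j(t)=\rme^{\rmi\omega t}z_j(0)$ on at least two strands is $(\bs,x)$-fibered if and only if $x\neq-N\omega$.
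\end{lemma}

\begin{proof}
All $\lambda_p$ equal $N\omega$. So for $x\neq-N\omega$ the braid is $(\bs,x)$-fibered, and the norm is $(n-1)|x+N\omega|$. By continuity the norm vanishes at $x=-N\omega$. By (F1) and Lemma \ref{lem:norm}, no representative works for this value.
\end{proof}

\section{The proof of Theorem \ref{thm:real}}\label{sec:real}

One implication is Lemma \ref{lem:norm}. For the other, scale $(\bs,x)$ so that $x\in\Z$ and $\mu_{\bs}+x\tau$ is represented by a fibration $\theta:M_B\to S^1$. Unlike the argument of a polynomial, the restriction of $\theta$ to a page may have local extrema. We ignore the closed level curves around them and build polynomials from the remaining level curves.

\subsection{Level arcs}

After an isotopy, $\theta$ is linear on the boundary tori. Thus $\theta=N\arg u+xt$ for $|u|=R$, and $\theta$ is a covering of degree $d_j$ on the boundary circle around $z_j$ in each page.

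Let $\Sigma$ be the page at $t=0$. Choose a vector field with $\rmd t=1$ that is tangent, along $\partial M_B$, to the level curves of $\theta|_{\partial M_B}$. Its flow identifies $\Sigma$ with the page at time $t$ by a map $\iota_t$. Put $h=\iota_{2\pi}$ and $\theta_t(y)=\theta(\iota_t(y),t)$. Then $\theta_t|_{\partial\Sigma}$ does not depend on $t$, and
\[
\theta_{t+2\pi}=\theta_t\circ h,\qquad \iota_t(u)=\rme^{-\rmi xt/N}u\quad\text{for }|u|=R.
\]

After a small perturbation of $\theta$ in the interior, the family $\theta_t$ is generic \cite{cerf}. That is, $\theta_t$ is a Morse function with distinct critical values, except at finitely many \textit{exceptional} times in $(0,2\pi)$. At each of these exactly one event occurs: either a birth or death of two critical points, or a transverse crossing of the values of two non-degenerate critical points. The other times are called \textit{ordinary}. Since $\theta$ is a submersion, the value of a non-degenerate critical point of $\theta_t$ has non-zero derivative in $t$.

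Let $c$ be a regular value of $\theta_t$. Orient its level set so that $\theta_t$ increases to the left. The level set enters $\Sigma$ at $N$ points of the inner boundary and leaves at $N$ points of the outer boundary. So it consists of $N$ \textit{arcs} from the inner to the outer boundary, and of circles. Since all $d_j$ are positive, a simple closed curve on which $\theta_t$ has degree zero encloses no hole, and hence bounds a disc in $\Sigma$. This applies to the circles.

Choose $J\geq2$ regular values. They divide $S^1$ into intervals, which we call \textit{sectors}, and their arcs cut $\Sigma$ into \textit{pieces}. Over each sector lie $N$ inner and $N$ outer boundary intervals. The arcs at a regular value $c$ in the sector give a bijection from the former to the latter, the \textit{pairing} at $c$. The pairings at the two ends of the sector differ by a permutation. The \textit{length} of the sector is $\sum(\ell-1)$, summed over the cycle lengths $\ell$ of this permutation.

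At an ordinary time, passing a critical value changes the pairing by a transposition if the critical point is a saddle joining two different arcs. Otherwise the pairing does not change. In the first case we call the critical value \textit{essential}.

\begin{lemma}\label{lem:pieces}
Every piece is a disc. At an ordinary time, the length of a sector is the number of essential values in it, and there are $n-1$ essential values in total.
\end{lemma}

\begin{proof}
Remove from a piece the discs bounded by circles at the $J$ chosen levels. The remainder is connected and its interior avoids these levels, so it is mapped into one sector. Any simple closed curve in the piece can be isotoped into the remainder and so has degree zero. It bounds a disc in $\Sigma$. This disc misses the arcs, since they reach $\partial\Sigma$. Hence the piece is a disc.

The boundary of a piece runs, some number $\ell$ of times, through an inner interval, an arc at the lower end of its sector, an outer interval and an arc at the upper end. Thus the pieces correspond to the cycles of the permutations. There are $\chi(\Sigma)+JN=1-n+JN$ pieces, and $\sum\ell=JN$. So the lengths of the sectors add up to $n-1$, however the sectors are chosen. In particular, length is additive when one sector is subdivided. At an ordinary time, subdivide until every sector contains at most one critical value.
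\end{proof}

The next lemma will prevent essential values from reversing their direction.

\begin{lemma}\label{lem:return}
Let $t_-<t_0<t_+<t_-+2\pi$, and suppose that the ends of all sectors are regular throughout $[t_-,t_+]$. Let $c$ be regular at the times $t_-$, $t_0$ and $t_+$. If the pairings at $c$ agree at the times $t_-$ and $t_+$, then the pairing at $c$ at time $t_0$ is the same.
\end{lemma}

\begin{proof}
Otherwise some inner boundary point $y$ is joined to a point $y'$ at the times $t_\pm$, and to $y''\neq y'$ at time $t_0$. The two arcs from $y$ to $y'$ and the segments $\{y,y'\}\times[t_-,t_+]$ form a closed curve $\gamma$ in the fiber $S=\theta^{-1}(c)$. It lies in the ball swept out by a single piece, so it is null-homotopic in $M_B$. When pushed slightly off $\partial S$, it crosses the arc from $y$ to $y''$ at time $t_0$ exactly once. This arc is properly embedded in $S$, so $\gamma$ is non-trivial in $H_1(S)$. But every component of a fiber is $\pi_1$-injective, a contradiction.
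\end{proof}

\subsection{Branched coverings}

Let $W=\{v\in\C:1\leq|v|\leq R^N\}$. We also use the word sector for the part of $W$ whose arguments lie in a sector. A \textit{model} at an ordinary time $t$ is an orientation-preserving topological branched covering $G:\Sigma\to W$ with the following properties.
\begin{enumerate}
\item[(M1)] It maps the inner boundary to $|v|=1$ and the outer boundary to $|v|=R^N$, and $\arg G=\theta_t$ on $\partial\Sigma$.
\item[(M2)] It has $n-1$ simple branch values, whose arguments are the essential values of $\theta_t$.
\item[(M3)] For each regular value $c$, the arcs $\{\arg G=c\}$ are homotopic, relative to their endpoints, to the arcs of $\theta_t$ at level $c$.
\end{enumerate}

\begin{lemma}\label{lem:models}
There are a model $G_0$ at time $0$ and an isotopy $\psi_t$, $0\leq t\leq2\pi$, of $W$ relative to $\partial W$, starting at the identity, such that
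\begin{equation}\label{eq:close}
\psi_{2\pi}\circ G_0=G_0\circ h\circ\rho
\end{equation}
for a homeomorphism $\rho$ of $\Sigma$ that is isotopic to the identity relative to $\partial\Sigma$. The branch values of $\psi_t\circ G_0$ form closed curves, along each of which the argument is strictly monotone.
\end{lemma}

\begin{proof}
\textit{The initial model.} Choose sectors that separate the critical values of $\theta_0$. Then $\ell\leq2$ for all pieces. Define $G_0$ on $\partial\Sigma$ by (M1), and map the arcs at the ends of the sectors homeomorphically onto radial segments. The boundary of each piece now covers the boundary of its sector $\ell$ times. Extend over the piece by coning. If $\ell=2$, send the cone point to a point whose argument is the essential value. At every regular value, $G_0$ and $\theta_0$ have the same pairing, and corresponding arcs lie in the same disc. This gives (M3).

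\textit{Moving the branch values.} For any $t_0$, choose sectors that each contain at most one critical value of $\theta_{t_0}$. Their ends stay regular in a short interval around $t_0$, which we take to contain no exceptional time other than possibly $t_0$. By compactness, $[0,2\pi]$ can be divided into intervals $[t_-,t_+]$ with ordinary ends, each contained in such a neighbourhood.

Let $G$ be a model at time $t_-$. We move its branch values by an isotopy of $W$ supported in the interiors of the sectors. To verify (M3) at time $t_+$ it is enough to compare pairings. Indeed, the arcs at the ends of the sectors stay fixed for the covering and move by an isotopy for $\theta_t$. In both cases they cut $\Sigma$ into discs, by the argument of Lemma \ref{lem:pieces}. Every other arc is therefore homotopic to a path along the boundary of its disc, and its homotopy class is determined by its endpoints.

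If $[t_-,t_+]$ contains no exceptional time, the essential values are distinct and strictly monotone, and we let the arguments of the branch values follow them. Suppose then that $t_0\in(t_-,t_+)$ is exceptional. The length of each sector is constant in time and is at most two. Nothing has to be done for length zero.

In a sector of length one there is a single essential value $a(t)$ for $t\neq t_0$. It is strictly monotone on either side of $t_0$, and it converges to the critical value $a(t_0)$ of $\theta_{t_0}$ in this sector. Suppose that it has a maximum at $t_0$, and take a regular value $c$ slightly below $a(t_0)$. At time $t_0$ the pairing at $c$ is that of the lower end of the sector, while at the times $t_\pm$ it is that of the upper end. This contradicts Lemma \ref{lem:return}. A minimum is excluded in the same way. So $a$ is strictly monotone, and we let the argument of the branch value follow it.

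In a sector of length two, the values $a(t)$ and $b(t)$ of two non-degenerate critical points cross at $t_0$. Both are strictly monotone, and both are essential for $t\neq t_0$. Read in order of increasing value, they factorise the permutation of the sector into two distinct transpositions, say $(\alpha,\beta)$ before $t_0$ and $(\alpha',\beta')$ after $t_0$. The only such factorisations are
\[
(\alpha,\beta),\qquad(\beta,\beta\alpha\beta),\qquad(\alpha\beta\alpha,\alpha).
\]
The last two are the results of the two Hurwitz moves, that is, of letting one branch value pass the other at a larger or a smaller modulus. If $(\alpha',\beta')\neq(\alpha,\beta)$, we therefore let the arguments follow $a$ and $b$, and adjust the moduli before $t_0$ to obtain the required move.

If $(\alpha',\beta')=(\alpha,\beta)$, then $a$ and $b$ move in the same direction. Otherwise a regular value slightly below $a(t_0)$ would lie between $a$ and $b$ at both times $t_\pm$, and would have the same intermediate pairing at these times. At time $t_0$ it has the pairing of the lower end, contradicting Lemma \ref{lem:return}. So we may let the arguments follow the strictly monotone functions $\min\{a,b\}$ and $\max\{a,b\}$, with different moduli at time $t_0$. This leaves the factorisation unchanged.

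In every case we obtain a model at time $t_+$. The directions of motion agree where two time intervals meet, because at an ordinary time each essential value has non-zero derivative. The same holds where $2\pi$ meets $0$.

\textit{Closing up.} Both $\psi_{2\pi}\circ G_0$ and $G_0\circ h$ are models at time $2\pi$. By adjusting moduli shortly before this time, we arrange that they have the same branch values. Take sectors that separate the critical values of $\theta_{2\pi}$. By (M1) and (M3), the identity of $\partial\Sigma$ extends to an isomorphism of the two coverings over the boundaries of the sectors. It extends over each sector, since a sector is a disc with at most one branch value. This gives $\rho$ satisfying \eqref{eq:close}.

By (M3), $\rho$ preserves the homotopy classes of a family of arcs that cuts $\Sigma$ into discs. As $\Sigma$ is aspherical, $\rho$ is homotopic, and hence isotopic, to the identity relative to $\partial\Sigma$ \cite{fm}.
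\end{proof}

\subsection{The loop of polynomials}

\begin{proof}[Proof of Theorem \ref{thm:real}]
Extend $G_0$ to $\C$ by $u^N$ for $|u|\geq R$, and by coning over the holes, so that $z_j(0)$ is mapped to $0$ with local degree $d_j$. Extend $\iota_t$ by the rotation $\rme^{-\rmi xt/N}$ outside and by coning over the holes. Let $\rho_t$, $0\leq t\leq 2\pi$, be an isotopy from the identity to $\rho$ relative to $\partial\Sigma$, and extend $\rho_t$ and $\psi_t$ by the identity. Then \eqref{eq:close} holds on all of $\C$.

Pull back the complex structure by $\psi_t\circ G_0$. By the uniformisation theorem there is a unique homeomorphism $\eta_t$ of $\C$ such that
\[
P_t=\psi_t\circ G_0\circ\eta_t^{-1}\text{ is a polynomial},\qquad \eta_t(u)=u+o(1)\text{ as }u\to\infty.
\]
The polynomial $P_t$ is monic with root sum zero. By Lemma \ref{lem:cover} and homotopy lifting, $P_t$ and $\eta_t$ depend continuously on $t$. Uniqueness and \eqref{eq:close} give
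\[
\eta_{2\pi}=\rme^{2\pi\rmi x/N}\,\eta_0\circ h\circ\rho.
\]
Hence the homeomorphisms
\[
H_t=\rme^{-\rmi xt/N}\,\eta_t\circ\rho_t^{-1}\circ\iota_t^{-1}
\]
satisfy $H_{2\pi}=H_0$. They carry the points of $B$ at time $t$ to the roots of the monic polynomial
\[
f_t(u)=\rme^{-\rmi xt}P_t(\rme^{\rmi xt/N}u),
\]
respecting multiplicities. So $f_t$ is a loop in $\cP$.

The rotations in $H_t$ cancel at infinity, so $|H_t(u)-u|$ is uniformly bounded. The loops of homeomorphisms $u\mapsto\delta H_t(u/\delta)$ therefore converge uniformly to the identity as $\delta\to0$. Applying them to $B$ shows that $f_t$ represents the same braid as $B$.

Finally, the critical values $v_p(t)$ of $f_t$ are the branch values from Lemma \ref{lem:models} multiplied by $\rme^{-\rmi xt}$. They are distinct, and $\arg v_p(t)+xt$ is strictly monotone. By Lemma \ref{lem:weak}, $B$ is $(\bs,x)$-fibered.
\end{proof}

\section{The proof of Theorems \ref{thm:main} and \ref{thm:bound}}\label{sec:main}

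\subsection{The criterion}

We allow multiplicities on the patterns, since they are needed in Section \ref{sec:strands}.

\begin{proposition}\label{prop:sat}
Give each $B_i$ multiplicities $\bd_i$, and let $s_i$ be their sum over all strands of $B_i$. Let $\bd$ be the resulting multiplicities on $\cB=\cB(B;B_1,\ldots,B_m)$, and define $k_i$ by \eqref{eq:k}. Then $\cB$ is $(\bd,x)$-fibered if and only if $B$ is $(\bs,x)$-fibered and each $B_i$ is $(\bd_i,k_i+n_ix)$-fibered.
\end{proposition}

\begin{proof}
Fix thin tubes $V_i$ around the $C_i$ and take $\varepsilon$ much smaller than their radius. The tori $\partial V_i$ cut $M_{\cB}$ into $M_B$ and copies of the $M_{B_i}$, with coordinates $(y,T)$ given by
\[
u=z_{i,j}(t)+\varepsilon y,\qquad T=\frac{t+2\pi(j-1)}{n_i}.
\]
The tori are incompressible, because all these pieces have incompressible boundary.

Let $G(u,t)$ be the polynomial of $\cB$ with multiplicities $\bd$. On $M_B$ the quotient $G/g_{\bs}$ is close to $1$. So $\mu_{\bd}+x\tau$ restricts to $\mu_{\bs}+x\tau$ there.

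On $V_i$, the function $G$ is the product of $\varepsilon^{s_i}$, the polynomial of $B_i$ in $(y,T)$, and a function without zeros on $V_i$. Along the core $C_i$, this last function is close to
\[
\prod_{(i',j')\neq(i,j)}(z_{i,j}(t)-z_{i',j'}(t))^{s_{i'}}.
\]
Its winding number along $C_i$ is that of the product of these expressions over $j=1,\ldots,n_i$, as $t$ runs from $0$ to $2\pi$. The discriminant of the strands of $C_i$ has winding number $\operatorname{wr}(C_i)$, and the resultant of $C_i$ and $C_{i'}$ has winding number $\operatorname{lk}(C_i,C_{i'})$. So the winding number is $k_i$. Since $\rmd t=n_i\,\rmd T$, the class $\mu_{\bd}+x\tau$ restricts to $\mu_{\bd_i}+(k_i+n_ix)\tau$ on $M_{B_i}$.

The claim now follows from (F3) and Theorem \ref{thm:real}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The criterion is Proposition \ref{prop:sat} with $\bd=\mathbf 1$ and $x=0$. For any braid $A$ and $r\neq0$, the map $(u,t)\mapsto(u,rt)$ is a finite covering $M_{A^r}\to M_A$. It pulls $\mu+x\tau$ back to $\mu+rx\tau$. By (F2) and Theorem \ref{thm:real}, $F(A^r)=rF(A)$.
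\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:link}]
Closures of P-fibered braids are fibered \cite{bodesat}. For the converse, let $X$ be the exterior in $S^3$ of the closure of $B$. It fibers with a fiber that is not a disc, so $\partial X$ is incompressible. The exterior of the closure of the satellite is the union of $X$ and the $M_{B_i}$. As computed above, the class that takes the value $1$ on all its meridians restricts to $\mu+k_i\tau$ on $M_{B_i}$. If this class is fibered, then $k_i\in F(B_i)$ by (F3) and Theorem \ref{thm:real}. As $\bs$ is constant, $B$ is $(\bs,0)$-fibered, and Theorem \ref{thm:main} applies.
\end{proof}

\subsection{The optimal exponents}

\begin{proposition}\label{prop:gap}
If $A$ is a P-fibered braid on $s\geq2$ strands, then $F(A)$ contains every rational number $x$ with $|x|<1/\kappa_s$. For every $s\geq2$ there is a P-fibered braid $A_s$ on $s$ strands with $-1/\kappa_s\notin F(A_s)$.
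\end{proposition}

\begin{proof}
By (F1), the function $\nu(x)=\|\mu+x\tau\|$ is the maximum of finitely many functions $a_0+a_1x$ with integer coefficients. For large $|x|$, Lemma \ref{lem:norm} applies to any representative of $A$. The product of the critical values is a constant multiple of the discriminant, whose winding number is the exponent sum $e$ of $A$. Therefore
\begin{equation}\label{eq:ends}
\nu(x)=|e+(s-1)x|\qquad\text{for large }|x|.
\end{equation}

Next we show that the parity of the norm of an integral class $\phi$ depends only on $\phi$ modulo $2$. Represent $\phi$ by an incompressible norm-minimising surface without spheres or discs. Then $\|\phi\|$ has the parity of the number of its boundary curves. On each boundary torus these curves are essential and parallel, and their number is odd exactly when $\phi$ is non-zero modulo $2$ on that torus. This proves the claim.

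Consider an interval on which $\nu(x)=a_0+a_1x$. For $p/q$ in this interval with $q>0$, we have $\|q\mu+p\tau\|=qa_0+pa_1$. Taking $q$ odd and $p$ even, and then $q$ even and $p$ odd, we find
\[
a_0\equiv\|\mu\|,\qquad a_1\equiv\|\tau\|\pmod 2.
\]
So at a corner $x_0$ of $\nu$ the coefficients jump by even integers $2a$ and $2b$, with $b\geq1$, and $x_0=-a/b$. By \eqref{eq:ends}, the numbers $b$ of all corners add up to $s-1$.

Since $A$ is P-fibered, $\mu$ lies in an open fibered cone. Hence $0$ is not a corner, and the cone contains $\mu+x\tau$ for all $x$ in the maximal open interval around $0$ without corners. By Theorem \ref{thm:real}, it remains to show that $|x_0|\geq1/\kappa_s$ for every corner $x_0$. This is clear if $b\leq s-2$. If $b=s-1$, then $x_0$ is the only corner, so \eqref{eq:ends} holds for all $x$ and $|x_0|=\nu(0)/(s-1)$. The fiber of the primitive class $\mu$ is connected. It has $s$ boundary curves on the outer torus and at least one more. Thus $\nu(0)\geq s-1$ and $|x_0|\geq1$.

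For the second statement take $A_2=\sigma_1$, for which $F(A_2)=\Q\setminus\{-1\}$ by Lemma \ref{lem:rot}. For $s\geq3$, let $A_s$ be the braid of the roots of
\[
u\,(u^{s-2}-\varepsilon^{s-2}\rme^{\rmi t})\,(u-\rme^{-\rmi t}).
\]
It is a satellite whose companion has the strands $0$ and $\rme^{-\rmi t}$. The first pattern has $s-1$ strands and rotates with $\omega=1/(s-2)$. The second has one strand, and $k_1=-1$. By Proposition \ref{prop:sat} and Lemma \ref{lem:rot}, $x\in F(A_s)$ if and only if $x\neq s$ and $x-1\neq-(s-1)/(s-2)$. That is,
\[
F(A_s)=\Q\setminus\left\{-\frac1{s-2},\ s\right\}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
Here $B$ is $(\bs,0)$-fibered and $k_i=sw_i$. In (a) we have $r_i\neq0$ and $|k_i/r_i|<1/\kappa_s$. So $k_i\in r_iF(B_i)=F(B_i^{r_i})$ by Proposition \ref{prop:gap}, and Theorem \ref{thm:main} applies.

In (b), if $w_i\neq0$ then $k_i/r_i=-1/\kappa_s\notin F(A_s)$. If $w_i=0$ then $k_i=r_i=0$, and the trivial braid on $s$ strands is not P-fibered by Lemma \ref{lem:rot}. In both cases $k_i\notin F(A_s^{r_i})$, so the satellite is not P-fibered.
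\end{proof}

\section{Patterns with different numbers of strands}\label{sec:strands}

The next lemma adds multiplicities to the construction by which homogeneous braids are shown to be P-fibered in \cite{bodereal}.

\begin{lemma}\label{lem:word}
For any multiplicities, every braid word is represented by a continuous loop in $\cP$ with simple critical points $c_1,\ldots,c_{n-1}$, each of which returns to itself, with the following property. During a letter $\sigma_p^{\pm1}$ that exchanges strands of multiplicities $d$ and $d'$, the function $\arg v_p$ changes monotonically by $\pm\pi(d+d')$. At all other times it is constant.
\end{lemma}

\begin{proof}
For real roots $z_1<\cdots<z_n$ there is one critical point $c_p$ in each gap $(z_p,z_{p+1})$. The critical values are real and non-zero, so their arguments are constant while the roots move along the real axis.

To perform $\sigma_p^{\pm1}$, move close to a real configuration in which $z_p=z_{p+1}$ and no other roots coincide. By Lemma \ref{lem:cover} for $n-1$ roots, $\delta=z_{p+1}-z_p$ and the $v_q$ with $q\neq p$ are holomorphic coordinates there. (For $n=2$ the only coordinate is $\delta$.) They commute with complex conjugation, so real coordinates describe real configurations.

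Write $c_p=z_p+\delta y$. At $\delta=0$ the equation for $y$ becomes $d/y+d'/(y-1)=0$, with the simple solution $y=d/(d+d')$. Hence $v_p=\delta^{d+d'}U$, where $U$ is holomorphic and non-zero. Keep the $v_q$, $q\neq p$, fixed, and let $\delta$ traverse a small half-circle in the direction given by the sign of the letter. This realises $\sigma_p^{\pm1}$, ends at a real configuration, and changes $\arg v_p$ as claimed. After the last letter, return to the initial configuration along the real axis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strands}]
(a) For a homogeneous word, each $\arg v_p$ in Lemma \ref{lem:word} is weakly monotone and non-constant. By Lemma \ref{lem:weak}, $B$ is $(\bs,0)$-fibered for every $\bs$. Now apply Theorem \ref{thm:main} and Proposition \ref{prop:gap}.

(b) By Theorem \ref{thm:main} we need a P-fibered braid that is not $(\bs,0)$-fibered. Suppose first that $m\geq3$, and number the components so that $s_1$ is maximal. Put $a=s_2+\cdots+s_m$ and $b=-s_1$. Let $C_1$ be the strand $\rme^{\rmi at}$, and let $C_j$ be the strand $\varepsilon j\rme^{\rmi bt}$ for $j\geq2$. This braid is a satellite of the braid with strands $\rme^{\rmi at}$ and $0$. By Proposition \ref{prop:sat} and Lemma \ref{lem:rot}, it is $(\bs',0)$-fibered if and only if
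\[
s_1'a+(s_2'+\cdots+s_m')b\neq0.
\]
This fails for $\bs'=\bs$. It holds for $\bs'=\mathbf 1$, since $a<(m-1)s_1$.

If $m=2$, put $a=s_2/\gcd(s_1,s_2)$ and $b=-s_1/\gcd(s_1,s_2)$, numbering the components so that $b$ is odd. Let $C_1$ be the strand $\rme^{\rmi at}$ and let $C_2$ consist of the two strands $\pm\varepsilon\rme^{\rmi bt/2}$. The condition is now $s_1'a+s_2'b\neq0$. Again it fails for $\bs$ and holds for $\mathbf 1$.
\end{proof}

\section{Twisting and arbitrary patterns}\label{sec:twist}

\subsection{The proof of Theorem \ref{thm:patterns}}

On two strands, Lemma \ref{lem:rot} gives $F(\sigma_1^e)=\Q\setminus\{-e\}$. By Murasugi's classification \cite{murasugi}, every braid on three strands is conjugate to one of those in the next proposition. As usual, $\Delta^2$ is the full twist.

\begin{proposition}\label{prop:three}
Let $A$ be a braid on three strands. If $A$ is a power of $\sigma_1\sigma_2$ or of $\sigma_1\sigma_2\sigma_1$, with exponent sum $e$, then $F(A)=\Q\setminus\{-e/2\}$. If $A=\Delta^{2d}A'$, where $d\in\Z$ and $A'$ is a non-empty word with $a$ letters $\sigma_1$ and $b$ letters $\sigma_2^{-1}$, then
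\[
F(A)=\Q\setminus\{-3d-a,\ -3d+b\}.
\]
\end{proposition}

\begin{proof}
Braids of the first kind are rotations with $\omega=e/6$, so Lemma \ref{lem:rot} applies.

In the second case, represent $A'$ as in Lemma \ref{lem:word}, and let $\vartheta_p(t)$ be the change of $\arg v_p$ up to time $t$. Then $\vartheta=\vartheta_1-\vartheta_2$ increases weakly from $0$ to $2\pi(a+b)$. Given $x$, define $\xi(t)$ by the first of the following equations; the second then follows:
\[
\vartheta_1+3\xi+xt=\frac{x+3d+a}{a+b}\,\vartheta,\qquad
\vartheta_2+3\xi+xt=\frac{x+3d-b}{a+b}\,\vartheta.
\]
We have $\xi(0)=0$ and $\xi(2\pi)=2\pi d$. Multiplying the roots by $\rme^{\rmi\xi(t)}$ therefore gives a loop that represents $A$, and it adds $3\xi$ to both arguments. By Lemma \ref{lem:weak}, $x\in F(A)$ if neither numerator vanishes. For these $x$, Lemma \ref{lem:norm} gives
\[
\|\mu+x\tau\|=|x+3d+a|+|x+3d-b|,
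\]
and by continuity this holds for all $x$. The two excluded values are corners of this function, so by (F1) they do not lie in $F(A)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:patterns}]
(a) We have $k_i=sw_i\neq0$, so $k_i\in F(B_i^0)$. For $r_i\neq0$, the condition in Theorem \ref{thm:main} is $k_i/r_i\in F(B_i)$. The complement of $F(B_i)$ has at most $s-1$ elements, listed above, and each excludes at most one value of $r_i$.

(b) The reduced Burau representation modulo $2$ is unfaithful on four strands by Cooper and Long \cite{cl}, and hence on $s\geq4$ strands. Its kernel is a non-central normal subgroup, so it contains a pseudo-Anosov braid $A$ \cite{ivanov,long}. Then $M_A$ has no essential annuli or tori, and $\|\mu\|>0$. As in \cite{dunfield}, we compare this with the homology of infinite cyclic covers.

Let $p/q\in F(A)$ be in lowest terms, with $q>0$. The primitive class $\phi=q\mu+p\tau$ has a connected fiber $S$. Take coefficients in $\Lambda=\mathbb{F}_2[T^{\pm1}]$, twisted by $\phi$. Then $H_1(M_A;\Lambda)=H_1(S;\mathbb{F}_2)$ has dimension $1+\|\phi\|$.

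For a page $\Sigma$ of $M_A$ we have $H_1(\Sigma;\Lambda)=\Lambda^{s-1}$ and $H_0(\Sigma;\Lambda)=\Lambda/(T^q-1)$. Since the Burau matrix of $A$ is the identity modulo $2$, the Wang sequence reads
\[
\Lambda^{s-1}\xrightarrow{\,T^p-1\,}\Lambda^{s-1}\longrightarrow H_1(M_A;\Lambda)\longrightarrow\Lambda/(T^q-1)\xrightarrow{\,T^p-1\,}\Lambda/(T^q-1).
\]
Finite dimension forces $p\neq0$, and then the dimension is $(s-1)|p|+1$. Thus $\|\mu+x\tau\|=(s-1)|x|$ for all $x\in F(A)$. Since $\|\mu\|>0$, the set $F(A)$ misses a neighbourhood of $0$. So $k_1/r_1\notin F(A)$ for large $|r_1|$, and Theorem \ref{thm:main} finishes the proof.
\end{proof}

\subsection{Some examples}

The following three families come from \cite{bodesat}. Theorem \ref{thm:main} and the formulas above determine all admissible exponents in each.

\medskip
\noindent\textbf{Example 1:} Let $B=(\sigma_1\sigma_2^{-1})^2$, which closes to the figure-eight knot. Here $k_1=0$, so $\cB(B;\sigma_1^r)$ is P-fibered if and only if $r\neq0$. The estimate in \cite{bodesat} gives $|r|\geq9$.

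\medskip
\noindent\textbf{Example 2:} Let $B=\sigma_1^2$, $B_1=(\sigma_1\sigma_2)^{-2}$ and $B_2=(\sigma_1\sigma_2^{-1})^2$. Then $k_1=k_2=3$, $F(B_1)=\Q\setminus\{2\}$ and $F(B_2)=\Q\setminus\{\pm2\}$. Hence $\cB(B;B_1^{r_1},B_2^{r_2})$ is P-fibered for all $(r_1,r_2)\in\Z^2$.

\medskip
\noindent\textbf{Example 3:} Let $B=\sigma_1^3$, and let $B_1=(\sigma_2^{-1}\sigma_1)^3$ be the Borromean braid. Then $k_1=9$ and $F(B_1)=\Q\setminus\{\pm3\}$. So $\cB(B;B_1^r)$ is P-fibered if and only if $r\neq\pm3$. For $r=\pm3$ its closure is not fibered, by Corollary \ref{cor:link}.

\end{document}
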